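\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{Q}}
\DeclareMathOperator{\Frac}{Frac}
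\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title{Pseudo-effective semistable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a semistable reflexive sheaf of slope zero on a complex
projective manifold is pseudo-effective, in any rank and without further
stability assumptions. This completes a line of work that begins with
Nakayama's classification in rank two. We show that pseudo-effectivity is
always caused by a flat subsheaf of a symmetric power if and only if the
manifold has Picard number one. If the manifold is also simply connected, then
the normalised tautological divisor of every semistable bundle is abundant. The
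proofs rest on a finiteness theorem for principal bundles with non-reductive
holonomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semistable sheaves with pseudo-effective tautological class}

Let $X$ be a complex projective manifold of dimension $n\geq 2$, polarised by
an ample divisor $H$. A vector bundle $\sE$ on $X$ is called
\emph{pseudo-effective} if the tautological divisor $\zeta$ on $\bP(\sE)$ is
pseudo-effective. Section~\ref{ssec:psef} recalls the extension of this notion
to reflexive sheaves. Semistable sheaves of negative slope are never
pseudo-effective. Slope zero is the borderline case. Here $\sE$ is nef on
general complete intersection curves of high degree, but is expected to be
pseudo-effective only for special reasons. This expectation has been confirmed
under restrictions on the rank, or under strong stability assumptions.
\begin{itemize}
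\item Nakayama treated semistable bundles of rank two
  \cite[Thm.~IV.4.8]{Nak04}. If the normalised tautological divisor is
  pseudo-effective, then it is nef, with three explicit types of exceptions.
\item Druel treated stable sheaves of small rank \cite[Thm.~6.1]{Dru18}.
\end{itemize}
In arbitrary rank, the central result is due to H\"oring and Peternell. It is
one of the ingredients of the Beauville--Bogomolov decomposition for klt
varieties.

\begin{thm}[{Flatness criterion, \cite[Thm.~1.1]{HP19}}]\label{thm:HP}
  Let $\sE$ be a pseudo-effective reflexive sheaf of slope zero. If all
  reflexive symmetric powers $\Sym^{[k]}\sE$ are stable and the algebraic
  holonomy group of $\sE$ is connected, then $\sE$ is a numerically flat vector
  bundle. \qed
\end{thm}

Langer has recently shown that stability of the second symmetric power suffices
\cite{Lan26}. Flatness criteria for a more restrictive notion of
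pseudo-effectivity are found in \cite{Wu20, CDM26}. Several of these results
allow $X$ to be singular, which we do not.

The problem that Nakayama solved in rank two has remained open in general.
Which semistable sheaves of slope zero are pseudo-effective? There is an obvious
sufficient condition, namely that some symmetric power contains a non-zero
numerically flat bundle. Is this condition necessary? For simply connected $X$,
this asks whether a pseudo-effective $\zeta$ has an effective multiple.

\subsection{Main results}

We answer both questions. The answer to the second depends only on the Picard
number $\rho(X)$.

\begin{thm}[Non-vanishing]\label{thm:nonvan}
  Let $\sE$ be an $H$-semistable reflexive sheaf of slope zero on $X$.
  \begin{enumerate}
  \item If $\sE$ is pseudo-effective, then there exists $k>0$ such that
    $\Sym^{[k]}\sE$ contains a stable, projectively unitary flat vector bundle
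    of slope zero.
  \item If $\rho(X)=1$, then $\sE$ is pseudo-effective if and only if there
    exists $k>0$ such that $\Sym^{[k]}\sE$ contains a non-zero unitary flat
    vector bundle.
  \end{enumerate}
\end{thm}

\begin{thm}[Failure of non-vanishing]\label{thm:example}
  If $\rho(X)\geq 2$, then $X$ carries a pseudo-effective, $H$-semistable
  reflexive sheaf $\sE$ of rank $33$ with trivial determinant, such that no
  sheaf $\Sym^{[k]}\sE$ with $k>0$ contains a non-zero numerically flat bundle.
  In particular, none of these sheaves has a non-zero section.
\end{thm}

The first question is answered in terms of holonomy. Tannaka duality attaches
to $\sE$ a linear algebraic group $G$, in general not reductive, with a faithful
representation $V$ whose dimension is the rank of $\sE$. The numerically flat
subquotients of tensor constructions on $\sE$ correspond to the representations
of a quotient $G/N$. We call $N$ the \emph{restricted holonomy group}; see
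Section~\ref{sec:hol} for the definitions. It turns out that
pseudo-effectivity depends on nothing but the $N$-module $V$.

\begin{thm}[Characterisation of pseudo-effective sheaves]\label{thm:crit}
  An $H$-semistable reflexive sheaf $\sE$ of slope zero is pseudo-effective if
  and only if there exists a finite-dimensional $N$-module $M$ such that
  $\Hom_N(M,\Sym^kV)\neq 0$ for infinitely many $k$.
\end{thm}

\subsection{Normalised tautological divisors}

For a vector bundle $\sE$ of rank $r\geq 2$ and of arbitrary slope, with
projectivisation $p:\bP(\sE)\to X$, the role of $\zeta$ is played by the
\emph{normalised tautological divisor}
\[
  \Lambda := r\cdot\zeta-p^*\det\sE=-K_{\bP(\sE)/X}.
\]
Write $\kappa$ for the Iitaka dimension and $\kappa_\sigma$ for Nakayama's
numerical dimension.

\begin{thm}[Abundance]\label{thm:abundance}
  Let $\sE$ be an $H$-semistable vector bundle of rank $r\geq 2$.
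  \begin{enumerate}
  \item If $\Lambda$ is pseudo-effective, then there exists $k>0$ such that
    $\Sym^{rk}\sE\otimes(\det\sE)^{-k}$ contains a stable, projectively unitary
    flat bundle of slope zero. This bundle is unitary flat if $\rho(X)=1$.
  \item If $X$ is simply connected and $\rho(X)=1$, then
    $\kappa(\Lambda)=\kappa_\sigma(\Lambda)$.
  \end{enumerate}
\end{thm}

Item (2) applies, for instance, to every semistable bundle on $\bP^n$. Reflexive
sheaves on surfaces are locally free, so Theorem~\ref{thm:example} shows that
its conclusion fails on every surface of Picard number at least two.

\subsection{Outline of the argument}

The group $G$ comes with a principal bundle $\pi:P\to X^\circ$, defined outside
a subset of codimension two. Our main technical result controls the sections of
line bundles on $P$.

\begin{thm}[Finiteness]\label{thm:fin}
  Let $\pi:P\to X^\circ$ be a holonomy bundle in the sense of
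  Definition~\ref{def:hol}, with restricted holonomy group $N$. Then $N$ is
  connected. For every line bundle $\sA$ on $X$, the matrix coefficients of the
  $N$-module $H^0(P,\pi^*\sA)$ span a finite-dimensional subspace of $\bC[N]$.
  If $X$ is simply connected, then $H^0(P,\pi^*\sA)$ is itself
  finite-dimensional.
\end{thm}

The reductive part of $N$ is treated in Section~\ref{sec:red}, using
Hermite--Einstein metrics and H\"ormander's subelliptic estimate. The main
difficulty is the unipotent radical, for which no such metrics exist. In
Section~\ref{sec:fin} we break it up into $\bG_a$-torsors. If one of them carries
sections of unbounded degree, then these sections produce a formal power series
that behaves like a theta function. An argument modelled on the theorem of the
square shows that the torsor comes from a flat bundle, which the definition of
$N$ excludes.

Section~\ref{sec:main} derives Theorems~\ref{thm:nonvan}, \ref{thm:crit} and
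\ref{thm:abundance}. Theorem~\ref{thm:example} is proved in
Section~\ref{sec:example}, by realising a variant of Nagata's counterexample to
Hilbert's fourteenth problem \cite{Nag59} as a holonomy group. Blow-ups of
projective space have been used in a related way to study the Cox rings of
projectivised toric bundles \cite{GHPS12}.

\section{Notation and standard facts}

\subsection{Conventions}

We work over $\bC$ and keep the polarised manifold $(X,H)$ of the introduction.
Degree, slope and stability refer to $H$. An open set is \emph{big} if its
complement has codimension at least two. We write
$\Sym^{[k]}\sE=(\Sym^k\sE)^{**}$. If $\sA$ is a line bundle on $X$ and $Z$ is a
variety over $X$, we write $H^0(Z,\sA)$ for the sections of the pull-back.
Modules over algebraic groups are rational, and $R_uG$ is the unipotent radical
of $G$.

\subsection{Pseudo-effective sheaves}\label{ssec:psef}

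Following \cite[Def.~2.1]{HP19}, a reflexive sheaf $\sE$ is pseudo-effective if
for every $c>0$ there are positive integers $i>cj$ with
$H^0\bigl(X,\Sym^{[i]}\sE\otimes\sO_X(jH)\bigr)\neq 0$.

\begin{lem}\label{lem:psef}
  A reflexive sheaf $\sE$ is pseudo-effective if and only if there is a line
  bundle $\sA$ such that $H^0(X,\Sym^{[k]}\sE\otimes\sA)\neq0$ for infinitely
  many $k$.
\end{lem}
\begin{proof}
  The condition is clearly sufficient. If $\sE$ is pseudo-effective, then by
  \cite[Lem.~2.3]{HP19} there is a projective manifold $p:\widetilde{\bP}\to X$
  with a pseudo-effective divisor $\zeta$ that agree with $\bP(\sE)$ and its
  tautological divisor over a big open subset of $X$. By
  \cite[Cor.~V.1.4]{Nak04}, there is a divisor $D$ with $|k\zeta+D|\neq\emptyset$
  for all $k>0$. Over the big open set, we have $D\sim l\zeta+p^*\sA$ for some
  $l$ and $\sA$.
\end{proof}

\subsection{Numerically flat bundles}

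A vector bundle is \emph{numerically flat} if it is nef and has nef dual.
Equivalently, it is an iterated extension of unitary flat bundles
\cite[Thm.~1.18]{DPS94}. Such bundles are semistable with vanishing Chern
classes. They are trivial if $X$ is simply connected.

\begin{fact}\label{fact:flat}
  Numerically flat bundles have the following properties.
  \begin{enumerate}
  \item They are stable under duals, tensor products, extensions, pull-back, and
    push-forward along finite \'etale maps.
  \item A saturated subsheaf of slope zero in a numerically flat bundle is a
    subbundle. Both this subbundle and the quotient are numerically flat.
  \item There is a line bundle $\sA_0$ on $X$ such that $\sF\otimes\sA_0$ is
    globally generated for every numerically flat bundle $\sF$. \qed
  \end{enumerate}
\end{fact}

Item (2) is contained in the proof of \cite[Thm.~1.18]{DPS94}; see also
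\cite{Lan11}. Item (3) follows from Kodaira vanishing with unitary flat
coefficients and Castelnuovo--Mumford regularity.

\subsection{Hermite--Einstein metrics}

Let $\omega\in c_1(H)$ be a real-analytic K\"ahler form, for instance a multiple
of a Fubini--Study form. A smooth Hermitian metric on a reflexive sheaf of slope
zero, defined over a big open set, will be called \emph{Hermite--Einstein} if its
curvature $\Theta$ is square-integrable and $\Theta\wedge\omega^{n-1}=0$. This
property passes to duals, tensor products and parallel summands.

\begin{fact}[{Bando--Siu, \cite[Thms.~2 and 3, Cor.~3]{BS94}}]\label{fact:BS}
  Every polystable reflexive sheaf of slope zero has a Hermite--Einstein metric.
  Any such metric is smooth wherever the sheaf is locally free, and local
  holomorphic sections have locally bounded norm. A stable reflexive sheaf of
  rank $r$ with $\bigl(2rc_2-(r-1)c_1^2\bigr)\cdot H^{n-2}=0$ is a projectively
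  unitary flat vector bundle. \qed
\end{fact}

Let $\Delta=\operatorname{tr}_\omega\sqrt{-1}\partial\bar\partial$. Local
holomorphic sections of a Hermite--Einstein sheaf satisfy the Bochner formula
\begin{equation}\label{eq:bochner}
  \Delta|s|^2=|\nabla s|^2.
\end{equation}
For a global section, $|s|^2$ is therefore bounded and subharmonic, hence
constant. Thus global sections are parallel.

\subsection{Extension of additive torsors}

Let $T\to S$ be a $\bG_a$-torsor and let $\partial$ be the vector field that
generates the action. Functions on $T$ are polynomial along the fibres, and their
\emph{degree} is the degree as such polynomials. The functions of degree at most
one form an extension
\begin{equation}\label{eq:ext}
  0\to\sO_S\to\sG\xrightarrow{\ \partial\ }\sO_S\to 0
\end{equation}
that determines $T$. The functions of degree at most $k$ form the sheaf
$\Sym^k\sG$, and the map $\Sym^k\partial$ sends $f$ to $\partial^kf/k!$.

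\begin{lem}[Extension of torsors]\label{lem:torsor}
  Let $\sV$ be a reflexive sheaf on a smooth variety $S$, and let $T$ be a
  $\bG_a$-torsor over a big open set $S^\circ\subseteq S$. For each $k$, let
  $f_k$ be a section of degree exactly $k$ of the pull-back of $\sV$ to $T$.
  Assume that at every point $z\in S\setminus S^\circ$ of codimension two, the
  orders of vanishing of the sections $\partial^kf_k\in H^0(S,\sV)$ are bounded.
  Then $T$ extends to a torsor over $S$.
\end{lem}
\begin{proof}
  Extend $\sG$ to a reflexive sheaf on $S$. The map $\partial:\sG\to\sO_S$
  extends as well. Both $\sG$ and $\sV$ are free near $z$, so $f_k$ is a regular
  section of $\Sym^k\sG\otimes\sV$ there. If $\partial$ were not surjective at
  $z$, then $\partial^kf_k\in\mathfrak m_z^k\sV_z$ for all $k$, against our
  assumption. Hence \eqref{eq:ext} is exact outside a closed set $Z$ of
  codimension at least three. To conclude, recall that
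  $H^1(S,\sO_S)=H^1(S\setminus Z,\sO_S)$.
\end{proof}

\subsection{Covariants}

The following elementary lemma substitutes for finite generation of invariants,
which is not available for our groups.

\begin{lem}\label{lem:cov}
  Let $V$ and $M$ be finite-dimensional modules over a connected linear
  algebraic group $N$, and let $R=\bigoplus_k R_k=\bigoplus_k\Sym^kV$.
  \begin{enumerate}
  \item If $\Hom_N(M,R)$ is infinite-dimensional, then $R$ contains a
    non-constant homogeneous semi-invariant.
  \item If $N$ has no non-trivial character, then there are integers
    $e_1,\dots,e_l$ such that $\dim\Hom_N(M,R_k)\leq\sum_i\dim R_{k+e_i}^N$ for
    all $k$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Choose homogeneous elements $\varphi_1,\dots,\varphi_l$ of
  $\Hom_N(M,R)=(M^*\otimes R)^N$ that form a basis of its span in the
  $\Frac(R)$-vector space $M^*\otimes\Frac(R)$. Every $\varphi\in\Hom_N(M,R)$ is
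  uniquely written as $\sum a_i\varphi_i$, so the $a_i$ are invariant rational
  functions. Since $N$ is connected and $R$ is factorial, the irreducible factors
  of their numerators and denominators are semi-invariant. In the absence of
  non-constant semi-invariants, all $a_i$ are constant. This proves (1).

  Let $\delta$ be a non-zero maximal minor of the matrix formed by the
  $\varphi_i$. By Cramer's rule, the denominators of the $a_i$ divide $\delta$.
  Under the assumption of (2), they divide the product $\delta_0$ of the
  invariant irreducible factors of $\delta$, counted with multiplicity. The map
  $\varphi\mapsto(\delta_0a_i)_i$ then embeds $\Hom_N(M,R)$ into a direct sum of
  $l$ shifted copies of $R^N$.
\end{proof}

\section{Holonomy bundles}\label{sec:hol}

Algebraic holonomy groups of stable sheaves were introduced by Balaji and
Koll\'ar \cite{BK08}. Tannakian constructions for semistable and for numerically
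flat bundles are found in \cite{BPS06, BP11, Lan11}. We need a variant for
reflexive sheaves.

\subsection{Construction}

Let $\cS$ be the category of semistable reflexive sheaves of slope zero on $X$,
including the zero sheaf. The image of a morphism in $\cS$ has slope zero, and
therefore agrees with its saturation over a big open set. It follows that $\cS$
is abelian. Its subobjects are the saturated subsheaves of slope zero, its
simple objects are the stable sheaves, and a sequence is exact in $\cS$ if and
only if it is exact over a big open set. By \cite[Thm.~3.1.4]{HL10}, the
reflexive tensor product makes $\cS$ a rigid tensor category. The stalk at any
point $x$ of codimension at most one is a fibre functor over $\sO_{X,x}$.

Let $G$ be a linear algebraic group and let $\pi:P\to X^\circ$ be a principal
$G$-bundle over a big open set. For a finite-dimensional $G$-module $W$, write
$P(W)$ for the reflexive extension of the associated bundle to $X$. Then
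\begin{equation}\label{eq:frob}
  H^0\bigl(X,P(W)\otimes\sA\bigr)=\bigl(W\otimes H^0(P,\sA)\bigr)^G.
\end{equation}

\begin{defn}[Holonomy bundle]\label{def:hol}
  We call $P$ a \emph{holonomy bundle} if every $P(W)$ belongs to $\cS$, and if
  every subobject of $P(W)$ is of the form $P(W')$ for a submodule
  $W'\subseteq W$.
\end{defn}

Looking at graphs of morphisms, one sees that $W\mapsto P(W)$ is then fully
faithful. The sheaf $\pi_*\sO_P$ is the union of the sheaves $P(W)|_{X^\circ}$,
for $W\subset\bC[G]$. In particular, $H^0(P,\sO_P)=\bC$ and $P$ is irreducible.

\begin{prop}\label{prop:exist}
  For every $\sE\in\cS$, there is a holonomy bundle $P$ and a faithful
  $G$-module $V$ with $\sE\cong P(V)$.
\end{prop}
\begin{proof}
  Let $\langle\sE\rangle\subseteq\cS$ be the Tannakian subcategory generated by
  $\sE$. It is neutral by \cite[Cor.~6.20]{Del90}, hence equivalent to the
  category of representations of a linear algebraic group $G$. The sheaf $\sE$
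  corresponds to a faithful module $V$. Fibre functors correspond to $G$-torsors
  \cite[Thm.~3.2]{DM82}. The generic stalk thus defines a reduction of the frame
  bundle $\operatorname{Fr}(\sE)$ to $G$, that is, a rational section of
  $\operatorname{Fr}(\sE)/G$. The stalks at points of codimension one show that
  this section is regular over a big open set. Let $P$ be the resulting
  reduction.
\end{proof}

\subsection{Restricted holonomy}

Let $P$ be a holonomy bundle. By Fact~\ref{fact:flat}, the modules $W$ for which
$P(W)$ is numerically flat are stable under sums, duals, tensor products and
subquotients. This justifies the following definition.

\begin{defn}[Restricted holonomy group]
  The \emph{restricted holonomy group} is the closed normal subgroup
  $N\lhd G$ such that $P(W)$ is a numerically flat bundle if and only if $N$
  acts trivially on $W$.
\end{defn}

On $G/N$-modules, $W\mapsto P(W)$ is an exact tensor functor to vector bundles on
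all of $X$. The bundle $Y^\circ:=P/N$ therefore extends to a principal
$G/N$-bundle
\[
  q:Y\to X.
\]
The sheaf $q_*\sO_Y$ is an increasing union of numerically flat bundles, each a
subbundle of the next. If $G'\lhd G$ is any closed normal subgroup, then $P/G'$
is again a holonomy bundle. Its restricted holonomy group is the image of $N$.

\begin{lem}\label{lem:flatimage}
  If $\sF$ is a numerically flat bundle on $X$, then every morphism
  $\sF|_{X^\circ}\to\pi_*\sO_P$ takes values in $q_*\sO_Y$.
\end{lem}
\begin{proof}
  The morphism comes from a morphism $\sF\to P(W)$, for some $W\subset\bC[G]$.
  Its image in $\cS$ is of the form $P(W')$, and is numerically flat by
  Fact~\ref{fact:flat}. Hence $W'\subseteq\bC[G/N]$.
\end{proof}

\subsection{\'Etale covers}

By purity, $P/G^0\to X^\circ$ extends to a connected, finite \'etale cover
$\gamma:X'\to X$. We polarise $X'$ by $\gamma^*H$.

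\begin{lem}\label{lem:cover}
  The principal $G^0$-bundle $P\to\gamma^{-1}(X^\circ)$ is a holonomy bundle on
  $X'$, with restricted holonomy group $N$.
\end{lem}
\begin{proof}
  Write $P'(W)$ for the sheaf on $X'$ associated with a $G^0$-module $W$, and let
  $I$ be the induced $G$-module. Then $\gamma_*P'(W)=P(I)$, and $P'(W)$ is a
  direct summand of $\gamma^*P(I)$. It is therefore semistable of slope zero. A
  subobject of $P'(W)$ pushes forward to a subobject of $P(I)$ that is stable
  under multiplication by $\gamma_*\sO_{X'}$. This corresponds to a $G$-submodule
  of $I$ that is stable under multiplication by $\bC[G/G^0]$, and any such
  submodule is induced from a submodule of $W$.

  Since $\gamma_*\sO_{X'}$ is numerically flat, we have $N\subseteq G^0$. Finally,
  $P'(W)$ is numerically flat if and only if $P(I)$ is, and $N$ acts trivially on
  $W$ if and only if it acts trivially on $I$.
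\end{proof}

\subsection{Orders of vanishing}

The spaces $H^0(P,\sA)$ can be infinite-dimensional. Semistability nevertheless
bounds certain orders of vanishing.

\begin{lem}\label{lem:order}
  Let $P$ be a holonomy bundle with connected group $G$, and let $\sA$ be a line
  bundle on $X$.
  \begin{enumerate}
  \item If $D\subset P$ is a prime divisor, then the non-zero elements of
    $H^0(P,\sA)$ vanish to bounded order along $D$.
  \item If $x\in X$ is a closed point, then the non-zero elements of $H^0(Y,\sA)$
    vanish to bounded order along the fibre $q^{-1}(x)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), observe that $H^0(P,\sL)\neq0$ implies $\deg\sL\geq0$, because
  $\pi_*\sO_P$ is a union of semistable sheaves of slope zero. Some power of
  $\sO_P(D)$ is $G$-linearisable \cite[Prop.~2.4]{KKLV89} and descends to a line
  bundle $\sL$ on $X$. We obtain a section $\sigma\in H^0(P,\sL)$ with divisor
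  $mD$, where $m>0$. If $\deg\sL=0$, then $\sigma$ identifies $\sL^{-1}$ with
  $P(W)$, for a translation-invariant line $W\subset\bC[G]$. Such a line is
  spanned by a character, so $\sigma$ would have no zeros. Thus $\deg\sL>0$. If
  $0\neq f\in H^0(P,\sA)$ vanishes to order $e$ along $D$, then $f^m/\sigma^e$ is
  a regular section of $\sA^m\otimes\sL^{-e}$. Hence $e\deg\sL\leq m\deg\sA$.

  For (2), regard $0\neq f\in H^0(Y,\sA)$ as a section of $\sF\otimes\sA$, where
  $\sF\subset q_*\sO_Y$ is numerically flat and $q_*\sO_Y/\sF$ is flat over
  $\sO_X$. If $f$ vanishes to order $e$ along $q^{-1}(x)$, then this section
  vanishes to order $e$ at $x$. Let $C$ be a general curve through $x$, cut out
  by members of a fixed very ample linear system. The section is non-zero on $C$
  and $\sF^*|_C$ is nef, so $e\leq\sA\cdot C$.
\end{proof}

\section{Bundles with reductive holonomy}\label{sec:red}

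This section provides the starting point for the induction in
Section~\ref{sec:fin}. The comparison of algebraic and differential-geometric
holonomy in Step~1 is the familiar Bochner principle; compare \cite{BK08, GGK19}.

\begin{prop}\label{prop:red}
  Let $P$ be a holonomy bundle whose group $G$ is connected and reductive. Then
  $N$ is connected and reductive. For every line bundle $\sA$ on $X$, only
  finitely many isomorphism classes of simple $N$-modules occur in $H^0(P,\sA)$.
\end{prop}

\subsection*{Step 1: Differential-geometric holonomy}

Choose a faithful $G$-module $V$. The sheaf $P(V)$ is polystable, so it has a
Hermite--Einstein metric. Fix a point of $P$, identify the corresponding fibre of
$P(V)$ with $V$, and let $\Hol^0\subseteq\Hol\subset\GL(V)$ be the restricted and
the full holonomy group of the Chern connection over $X^\circ$.

A tensor in $V^{\otimes a}\otimes(V^*)^{\otimes b}$ is $G$-invariant if and only
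if it is the value of a global section of the associated sheaf. Global sections
are parallel, and parallel sections over $X^\circ$ extend to $X$. Thus $G$ and
$\Hol$ have the same invariant tensors. A reductive subgroup of $\GL(V)$ is
determined by its invariant tensors, so $G$ is the complexification of the
compact group $G_c:=\overline{\Hol}$. The bundle $P$ consists of the frames that
take each invariant tensor to the corresponding global section, and is therefore
preserved by parallel transport. Every $G$-module $W$ is a summand of a sum of
tensor spaces. Hence every $P(W)$ inherits a Hermite--Einstein metric, whose
holonomy is given by the action of $\Hol$ on $W$.

\begin{claim}\label{claim:N}
  The group $\Hol^0$ is compact, and $N$ is its complexification.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:N}]
  The Lie algebra $\mathfrak h$ of the connected group $\Hol^0$ is an ideal in
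  that of $G_c$. It is thus the sum of a semisimple ideal and of a subspace
  $\mathfrak z'$ of the centre $\mathfrak z$. Identify $\mathfrak z^*$ with the
  real span of the characters of $G$. By the Ambrose--Singer theorem, an element
  of $\mathfrak z^*$ vanishes on $\mathfrak z'$ if and only if the corresponding
  real combination of curvature forms of line bundles vanishes. By
  Fact~\ref{fact:BS} these forms are smooth on $X$, and they are harmonic. The
  annihilator of $\mathfrak z'$ is therefore the kernel of
  $c_1:\mathfrak z^*\to H^2(X,\bR)$, which is a rational subspace. Hence
  $\mathfrak z'$ is the Lie algebra of a subtorus, and $\Hol^0$ is compact.

  If $\Hol^0$ acts trivially on $W$, then $P(W)$ is unitary flat, because
  $\pi_1(X^\circ)=\pi_1(X)$. Conversely, if $P(W)$ is numerically flat, then its
  Hermite--Einstein metric is smooth and its Chern classes vanish. The metric is
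  then flat by the equality case of L\"ubke's inequality
  \cite[Sect.~IV.4]{Kob87}, so $\Hol^0$ acts trivially. The normal subgroups $N$
  and $\Hol^0_\bC$ thus act trivially on the same modules, and coincide.
\end{proof}

\subsection*{Step 2: A compactness statement}

Fix coordinate balls $B\Subset B'\Subset X^\circ$ and a real cut-off function
$\chi$ with compact support in $B'$ that equals one on $B$. Let $R\to B'$ be the
holonomy reduction of the connection restricted to $B'$. The Hermite--Einstein
equation is elliptic with real-analytic coefficients, so the connection is
real-analytic \cite{Mor58}. This has two consequences. First, $R$ has structure
group $\Hol^0$, by \cite[Thm.~II.10.8]{KN63}. Second, the horizontal lifts
$\xi_1,\dots,\xi_{2n}$ of the real coordinate vector fields and their iterated
brackets span the tangent bundle of $R$. This follows from Nagano's theorem
\cite{Nag66}, because any two points of $R$ are joined by a horizontal path.

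Equip $R$ with the product of $\omega^n$ and the Haar measure. For a smooth
function $u$ on $R$, set
\[
  E(u):=\|u\|^2_{L^2}+\sum\nolimits_j\|\xi_ju\|_{L^2}^2.
\]
H\"ormander's subelliptic estimate \cite{Hor67} gives $\varepsilon>0$ and $C>0$
with $\|u\|^2_{H^\varepsilon}\leq C\cdot E(u)$, for all $u$ supported over the
support of $\chi$. By Rellich's lemma, any set of such functions on which $E$ is
bounded is relatively compact in $L^2(R)$.

\subsection*{Step 3: End of proof}

Let $W$ be a simple $G$-module that admits a non-zero section
$s\in H^0(X,P(W)\otimes\sA)$. As $G$ is connected, $W$ is isotypic as an
$N$-module. By \eqref{eq:frob}, it suffices to show that only finitely many types
arise in this way. Fix a metric on $\sA$. The constants $C_i>0$ below depend
neither on $W$ nor on $s$.

By Fact~\ref{fact:BS}, we can normalise $s$ so that $\sup|s|=1$. The
Hermite--Einstein condition gives $\Delta\log|s|^2\geq-C_1$ on $X^\circ$. Since
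$\log|s|^2$ is bounded above, this inequality extends to $X$ in the sense of
distributions. Green's formula yields $\int_X\log|s|^2\,\omega^n\geq-C_2$. The
integrand is non-positive, so the same bound holds over $B$, and Jensen's
inequality gives
\[
  \int_B|s|^2\,\omega^n\geq C_3^{-1}.
\]
Now trivialise $\sA$ over $B'$ and regard $s$ as a section of $P(W)|_{B'}$. This
changes its norm by a bounded factor on the support of $\chi$. By
\eqref{eq:bochner},
\[
  \int\chi^2|\nabla s|^2\,\omega^n=\int|s|^2\,\Delta(\chi^2)\,\omega^n\leq C_4.
\]
View $\chi s$ as an equivariant function $R\to W$, with coordinates $u_\alpha$ in
an orthonormal basis. The two estimates show that
$\sum E(u_\alpha)\leq C_5\sum\|u_\alpha\|^2_{L^2}$. A suitable multiple $u$ of one
coordinate therefore satisfies $\|u\|_{L^2}=1$ and $E(u)\leq C_5$.

Modules $W$ of different $N$-type give functions $u$ in different isotypic
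components of $L^2(R)$ under $\Hol^0$, and these components are orthogonal. A
relatively compact set contains no infinite orthonormal sequence.
Proposition~\ref{prop:red} follows. \qed

\section{Proof of Theorem~\ref{thm:fin}}\label{sec:fin}

\subsection{A lemma on power series}

Let $K$ be a field with a discrete valuation $w$ whose residue field $\Bbbk$ has
characteristic zero. For a power series or truncated power series $\varphi$ over
$K$, let $w(\varphi)$ be the infimum of the valuations of its coefficients. Call
$\varphi$ \emph{bounded} if $w(\varphi)>-\infty$.

The product $g(t)g(s)g(-s-t)$ does not change when $g$ is multiplied by an
exponential $e^{at}$. The following lemma says that bounds on such products
control the factors, up to this ambiguity.

\begin{lem}\label{lem:theta}
  Let $g\in K[[t]]$ be a series with $g(0)\neq0$, such that
  $\theta(s,t):=g(t)g(s)g(-s-t)$ is bounded. Then there exist $a\in K$ and
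  $c\in\bZ$ such that
  \[
    w\bigl(e^{-at}\,\widetilde g(t)\bigr)\geq
    w\bigl(\widetilde g(t)\,g(s)\,g(-s-t)\bigr)-c
  \]
  for all $k$ and all $\widetilde g\in K[t]/(t^{k+1})$. Both products are taken
  modulo $t^{k+1}$.
\end{lem}
\begin{proof}
  Power series rings over $\Bbbk$ are domains. Hence $w$ is a valuation on the
  ring of bounded series, in one or two variables, and extends to its field of
  fractions. Partial derivatives do not decrease it. Let $L$ be this field of
  fractions in the variable $s$. Its residue field is $\Bbbk((s))$.

  Set $\ell:=g'/g$. Then
  \[
    \frac{\partial_t\theta}{\theta}=\ell(t)-\ell(-s-t)
    \quad\text{and}\quad
    \partial_s\Bigl(\frac{\partial_t\theta}{\theta}\Bigr)=\ell'(-s-t).
  \]
  Putting $t=0$ in the first equation shows that $\ell(s)\in L$. The substitution
  of $-s-t$ for the variable preserves $w$, so the second equation gives
  $w(\ell')\geq0$.

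  We claim that $w(\ell-a)\geq0$ for some $a\in K$. Let $\varpi$ be a
  uniformiser. If $w(\ell)=-m<0$, then the residue of $\varpi^m\ell$ in
  $\Bbbk((s))$ has derivative zero, and is therefore constant. Subtracting a
  suitable element of $K$ from $\ell$ thus increases its valuation. After finitely
  many steps we find $a$.

  Taylor's formula reads
  \[
    \frac{g(-s-t)}{g(-s)}
    =\exp\Bigl(\sum_{j\geq1}\frac{(-t)^j}{j!}\,\ell^{(j-1)}(-s)\Bigr)
    =e^{-at}\cdot u,
  \]
  where $u\in L[[t]]$ has constant term one and coefficients of non-negative
  valuation. The same then holds for $u^{-1}$. With
  $h(s):=g(s)g(-s)=\theta(s,0)/g(0)$, we obtain the identity
  \[
    e^{-at}\,\widetilde g(t)=h(s)^{-1}\cdot u^{-1}\cdot
    \widetilde g(t)\,g(s)\,g(-s-t)
  \]
  modulo $t^{k+1}$. The assertion follows with $c:=w(h)$.
\end{proof}

\subsection{The proof}

We keep the setting of Theorem~\ref{thm:fin} for the rest of this section.
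Steps 1--3 reduce the theorem to a degree bound for sections on a
$\bG_a$-torsor. Assuming that no such bound exists, Steps 4--6 show that the
torsor is pulled back from $Y$. Step~7 derives a contradiction.

\subsection*{Step 1: Setting up an induction}

By Lemma~\ref{lem:cover}, we may assume that $G$ is connected. Set
$U:=N\cap R_uG$. This group is unipotent, hence connected. The quotient $N/U$ is
the restricted holonomy group of $P/R_uG$. By Proposition~\ref{prop:red}, it is
connected and reductive. In particular, $N$ is connected.

Choose subgroups $U=U_0\rhd U_1\rhd\dots\rhd U_m=1$ with successive quotients
$\bG_a$, and set $Q_i:=P/U_i$. We obtain a tower
\[
  P=Q_m\to\dots\to Q_0\to Y^\circ\to X^\circ.
\]
Write $F:=\bC(Y)$. Given a line bundle $\sA$ on $X$, we use a rational section of
$\sA$ to regard sections of its powers as rational functions. We prove the
following by induction on $i$.

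\begin{claim}\label{claim:ind}
  For every line bundle $\sA$ on $X$, the $F$-linear span of $H^0(Q_i,\sA)$ in
  $\bC(Q_i)$ is finite-dimensional.
\end{claim}

The case $i=m$ implies the theorem. Indeed, choose finitely many elements of
$H^0(P,\sA)$ that generate the span. They lie in a finite-dimensional
$N$-submodule. Its matrix coefficients span a finite-dimensional subspace
$C\subset\bC[N]$ that is stable under left and right translations. Since $N$ acts
$F$-linearly, $C$ contains all matrix coefficients of $H^0(P,\sA)$. If $X$ is
simply connected, then numerically flat bundles are trivial, so $N=G$. The
restriction of any section to a fibre of $P$ then lies in $C$, and $H^0(P,\sA)$
is contained in the finite-dimensional space $H^0(X,P(C)\otimes\sA)$.

\subsection*{Step 2: Start of the induction}

Decompose $H^0(Q_0,\sA)$ into isotypic components under the reductive group
$N/U$. They are $G$-stable because $G$ is connected. Every non-zero component
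thus contains a non-zero vector fixed by $R_uG$, that is, a section on $P/R_uG$.
By Proposition~\ref{prop:red}, there are only finitely many non-zero components.
The generic fibre of $Q_0\to Y^\circ$ is a torsor under $N/U$, so the isotypic
components of its ring of functions are finite-dimensional over $F$. This proves
Claim~\ref{claim:ind} for $i=0$.

\subsection*{Step 3: Sections of bounded degree}

Assume that Claim~\ref{claim:ind} holds for $Q:=Q_i$. Consider the
$\bG_a$-torsor $T:=Q_{i+1}\to Q$ with its vector field $\partial$, and write
$K:=\bC(Q)$. Fix $\sA$. If all elements of $H^0(T,\sA)$ have degree zero, there
is nothing to show. Otherwise there is an element $\varphi$ of degree one. The
function $y:=\varphi/\partial\varphi$ satisfies $\partial y=1$, and
$H^0(T,\sA)\subset K[y]$.

\begin{claim}\label{claim:bdd}
  For every $k$, the elements of $H^0(T,\sA)$ of degree at most $k$ span a
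  finite-dimensional $F$-vector space.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:bdd}]
  The constant term of such an element $f\in K[y]$ equals
  $\sum_{j\leq k}(-y)^j\partial^jf/j!$. Its product with $(\partial\varphi)^k$ is
  a regular section of $\sA^{k+1}$ on $T$ that is killed by $\partial$, hence an
  element of $H^0(Q,\sA^{k+1})$. Apply this to $f,\partial f,\dots,\partial^kf$
  and use the induction hypothesis.
\end{proof}

It remains to bound the degrees of the elements of $H^0(T,\sA)$. Suppose that
they are unbounded. Since $\partial$ lowers degrees by one, this amounts to the
following.

\begin{ass}\label{ass:unb}
  For every $k$, there is a section $f_k\in H^0(T,\sA)$ of degree exactly $k$.
\end{ass}

\subsection*{Step 4: A formal theta function}

For $f\in H^0(T,\sA)$ of degree at most $k$, write
$f=\sum_j b_j\,y^{k-j}/(k-j)!$ with $b_j\in K$, and set
$g_{f,k}:=\sum_jb_jt^j\in K[t]/(t^{k+1})$. Equivalently,
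\begin{equation}\label{eq:gen}
  \sum_{j=0}^k(\partial^{k-j}f)\,t^j=e^{ty}\cdot g_{f,k}(t)\quad\text{modulo }t^{k+1}.
\end{equation}
Replacing the coordinate $y$ by $y+a$, with $a\in K$, thus replaces $g_{f,k}$ by
$e^{-at}g_{f,k}$.

\begin{claim}[Uniform bound on poles]\label{claim:poles}
  Let $w$ be a discrete valuation of $K$ that is trivial on $F$. Then there are
  $a\in K$ and $c\in\bZ$ such that for every $f\in H^0(T,\sA)$, all coefficients
  of $f$ as a polynomial in $y+a$ have valuation at least $-c$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:poles}]
  Let $C_k\subset K[t]/(t^{k+1})$ be the $F$-span of the $g_{f,k}$. It is
  finite-dimensional by Claim~\ref{claim:bdd}. Truncation maps $g_{f,k+1}$ to
  $g_{\partial f,k}$, so the $C_k$ form an inverse system. By
  Assumption~\ref{ass:unb}, each $C_k$ has non-zero image in $C_0$. Inverse
  systems of finite-dimensional vector spaces satisfy the Mittag-Leffler
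  condition. Hence there is a series
  \[
    g\in\varprojlim C_k\subset K[[t]]\quad\text{with}\quad g(0)\neq0.
  \]

  Let $D\subset K$ be the $F$-span of $H^0(Q,\sA^3)$. It is finite-dimensional by
  the induction hypothesis, so $w$ is bounded below on $D$. Take sections
  $f,f',f''$ of degrees at most $k,l,l$, and consider the product
  \[
    g_{f,k}(t)\cdot g_{f',l}(s)\cdot g_{f'',l}(-s-t)
    \quad\text{modulo } (t^{k+1})+(s,t)^{l+1}.
  \]
  Since $e^{ty}e^{sy}e^{(-s-t)y}=1$, Equation~\eqref{eq:gen} shows that its
  coefficients are regular sections of $\sA^3$ on $T$. They also belong to $K$,
  and therefore to $D$. The product is $F$-trilinear in the three series.
  Letting $l$ tend to infinity, we find that
  $\widetilde g(t)g(s)g(-s-t)$ has coefficients in $D$, for all $k$ and all
  $\widetilde g\in C_k$. Taking for $\widetilde g$ the truncations of $g$ shows
  that $g(t)g(s)g(-s-t)$ is bounded. Lemma~\ref{lem:theta} now gives $a\in K$ and
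  a lower bound for $w(e^{-at}g_{f,k})$ that is independent of $f$ and $k$.
\end{proof}

\subsection*{Step 5: Extension to a relative compactification}

By Chevalley's theorem and equivariant resolution, $N/U_i$ has a smooth
equivariant compactification $\Sigma$ with an $N$-linearised ample line bundle.
The associated fibre bundle
\[
  \psi:\Qb:=P\times^N\Sigma\to Y^\circ
\]
is smooth and projective, and contains $Q$ as a fibrewise dense open subset. Let
$B_1,\dots,B_l$ be the divisorial components of $\Qb\setminus Q$. Each of them
dominates $Y^\circ$, so its valuation is trivial on $F$.

\begin{claim}\label{claim:extQ}
  The torsor $T$ extends to a torsor $\overline T\to\Qb$. There is a line bundle
  $\sL$ on $\Qb$, extending the pull-back of $\sA$ to $Q$, such that all $f_k$
  extend to sections of $\sL$ on $\overline T$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:extQ}]
  For each $B_j$, Claim~\ref{claim:poles} provides a coordinate $y+a_j$ and a
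  number $c_j$. The coordinate trivialises $T$ over a dense open subset of $Q$. Use
  this trivialisation to extend $T$ across the generic point of $B_j$. We obtain
  a torsor over a big open subset of $\Qb$ that contains $Q$. On this torsor, the
  $f_k$ are regular sections of $\sL:=\sA\otimes\sO_{\Qb}(\sum c_jB_j)$.

  By Lemma~\ref{lem:torsor}, it suffices to show that the non-zero sections
  $\sigma_k:=\partial^kf_k\in H^0(\Qb,\sL)$ have bounded order at any given point
  $z\in\Qb\setminus Q$ of codimension two. The point $z$ has positive codimension
  in its fibre, so $\eta:=\psi(z)$ has codimension at most one in $Y^\circ$. The
  fibre $\Qb_\eta$ is projective and integral. The non-zero sections of
  $\sL|_{\Qb_\eta}$ therefore have bounded order at $z$. This settles the case
  where $\eta$ is the generic point.

  If $\eta$ has codimension one, let $\tau$ be a uniformiser at $\eta$ and write
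  $\sigma_k=\tau^{e_k}\sigma_k'$, where $\sigma'_k$ is regular along $\Qb_\eta$
  and does not vanish identically there. The order of $\sigma'_k$ at $z$ is at
  most that of its restriction to $\Qb_\eta$, hence bounded. The number $e_k$ is
  the order of $\sigma_k\in H^0(P,\sA)$ along the prime divisor of $P$ over
  $\eta$. It is bounded by Lemma~\ref{lem:order}(1).
\end{proof}

\subsection*{Step 6: Descent and extension to $Y$}

\begin{claim}\label{claim:extY}
  The torsor $T$ is the pull-back of a $\bG_a$-torsor $T_Y\to Y$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:extY}]
  The variety $\Sigma$ is unirational, so $H^1(\Sigma,\sO_\Sigma)=0$ and
  $H^1(\Qb,\sO_{\Qb})=H^1(Y^\circ,\sO_{Y^\circ})$. Hence $\overline T$ is the
  pull-back of a torsor $T_Y\to Y^\circ$. Let $\sV$ be the reflexive extension of
  the vector bundle $\psi_*\sL$ to $Y$. By flat base change, $f_k$ is a section of
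  degree $k$ of the pull-back of $\sV$ to $T_Y$.

  We apply Lemma~\ref{lem:torsor} a second time. Since $q$ is affine, ample line
  bundles on $X$ pull back to ample line bundles on $Y$. There is thus a line
  bundle $\sA'$ on $X$ and an injection of $\sV$ into a finite direct sum of
  copies of $q^*\sA'$. A point $z\in Y\setminus Y^\circ$ of codimension two is the
  generic point of $q^{-1}(Z)$, for a component $Z$ of $X\setminus X^\circ$. Fix a
  closed point $x\in Z$. If $\partial^kf_k\in H^0(Y,\sV)$ has order $e$ at $z$,
  then one of its components is a non-zero element of $H^0(Y,\sA')$ of order at
  least $e$ at $z$, and hence along $q^{-1}(x)$. Lemma~\ref{lem:order}(2) bounds
  $e$. Thus $T_Y$ extends over $Y$.
\end{proof}

\subsection*{Step 7: End of proof}

The class of $T_Y$ lies in $H^1(Y,\sO_Y)=H^1(X,q_*\sO_Y)$, and so comes from
$H^1(X,\sF)$ for some numerically flat $\sF\subset q_*\sO_Y$. It defines an
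extension
\[
  0\to\sF\to\sF'\xrightarrow{\ \beta\ }\sO_X\to0,
\]
together with a morphism $\alpha$ from $\sF'$ to the direct image of
$\sO_{T_Y}$, such that $\partial\circ\alpha=\beta$. The bundle $\sF'$ is
numerically flat. Pull functions back along $P\to T\to T_Y$ and apply
Lemma~\ref{lem:flatimage}. We find that the image of $\alpha$ consists of
functions on $Y$. These are killed by $\partial$, whereas $\beta\neq0$.

This contradiction refutes Assumption~\ref{ass:unb}. Claim~\ref{claim:ind} and
Theorem~\ref{thm:fin} follow. \qed

\section{Proofs of Theorems~\ref{thm:nonvan}, \ref{thm:crit} and \ref{thm:abundance}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:crit}}

By Lemma~\ref{lem:psef}, the theorem is the case $W_k=\Sym^kV$ of the following
statement.

\begin{prop}\label{prop:crit}
  Let $P$ be a holonomy bundle and let $(W_k)$ be a sequence of
  finite-dimensional $G$-modules. The following are equivalent.
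  \begin{enumerate}
  \item There is a line bundle $\sA$ with $H^0(X,P(W_k)\otimes\sA)\neq0$ for
    infinitely many $k$.
  \item There is a finite-dimensional $N$-module $M$ with $\Hom_N(M,W_k)\neq0$ for
    infinitely many $k$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Assume (1). Let $C\subset\bC[N]$ be the span of the matrix coefficients of
  $H^0(P,\sA)$. It is a finite-dimensional $N$-module by Theorem~\ref{thm:fin}.
  Every linear form on $H^0(P,\sA)$ defines an $N$-linear map to $C$, and these
  maps have no common kernel. By \eqref{eq:frob}, a non-zero section of
  $P(W_k)\otimes\sA$ gives a non-zero $N$-linear map $W_k^*\to H^0(P,\sA)$, and
  hence a non-zero $N$-linear map $W_k^*\to C$. Thus (2) holds with $M=C^*$.

  Assume (2). Since $G/N$ is affine, every finite-dimensional $N$-module embeds
  into the restriction of a finite-dimensional $G$-module \cite{BHM63}. By
  duality, $M$ is a quotient of such a restriction, so we may assume that $M$ is a
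  $G$-module. Then $W'_k:=\Hom_N(M,W_k)$ is a $G/N$-module, and $P(W'_k)$ is
  numerically flat. Whenever $W'_k\neq0$, evaluation gives a non-zero morphism
  $P(M)\otimes P(W'_k)\to P(W_k)$. Choose $\sA_1$ such that $P(M)\otimes\sA_1$ is
  globally generated, and let $\sA_0$ be as in Fact~\ref{fact:flat}. Then (1)
  holds with $\sA=\sA_0\otimes\sA_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonvan}}\label{ssec:nonvan}

Write $\sE=P(V)$ as in Proposition~\ref{prop:exist}, and assume that $\sE$ is
pseudo-effective. By Theorem~\ref{thm:crit} and Lemma~\ref{lem:cov}, there is a
non-constant homogeneous $N$-semi-invariant $f\in\Sym V$. The group $G$ acts on
the characters of $N$ through $G/G^0$. Multiply the translates of $f$ under a set
of coset representatives of $G^0$. The result is a non-zero semi-invariant, of
some degree $k>0$, whose character is fixed by $G$. The eigenspace of this
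character in $\Sym^kV$ is then a $G$-module. Let $W$ be a simple submodule.

The subsheaf $P(W)\subseteq\Sym^{[k]}\sE$ is stable of slope zero. Since $N$ acts
on $W$ by scalars, its endomorphism sheaf $P(W\otimes W^*)$ is numerically flat.
The discriminant of $P(W)$ therefore vanishes, and Fact~\ref{fact:BS} shows that
$P(W)$ is a projectively unitary flat bundle. This proves (1).

If $\rho(X)=1$, then $\det P(W)$ is numerically trivial, so $P(W)$ is unitary
flat. Conversely, a non-zero unitary flat subsheaf of $\Sym^{[k]}\sE$ gives a
non-zero $N$-invariant in $\Sym^kV$. Its powers show that
Theorem~\ref{thm:crit} applies with the trivial module $M$. \qed

\subsection{Proof of Theorem~\ref{thm:abundance}}

Let $P$ be a holonomy bundle for $\Sym^r\sE\otimes(\det\sE)^{-1}$, as in
Proposition~\ref{prop:exist}, and set $V:=\bC^r$. This sheaf is associated with
the projective frame bundle of $\sE$ through a faithful representation of
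$\PGL(V)$. Tannaka duality therefore gives an embedding $G\subseteq\PGL(V)$ such
that
\[
  p_*\sO_{\bP(\sE)}(k\Lambda)=\Sym^{rk}\sE\otimes(\det\sE)^{-k}=P(R_{rk}).
\]
Here $R_j=\Sym^jV$ as a module over $\SL(V)$, whose centre acts trivially if $r$
divides $j$. Let $\widetilde N$ be the identity component of the preimage of $N$
in $\SL(V)$. Note that for every divisor $D$ on $\bP(\sE)$, there are $l$ and
$\sA$ such that $l\Lambda+p^*\sA-D$ is effective. In computing
$\kappa_\sigma(\Lambda)$, it thus suffices to consider divisors of the form
$k\Lambda+p^*\sA$.

If $\Lambda$ is pseudo-effective, then Proposition~\ref{prop:crit} and
Lemma~\ref{lem:cov} produce a non-constant homogeneous semi-invariant $f$ of
$\widetilde N$. Its power $f^r$ is a semi-invariant of $N$. The argument of
Section~\ref{ssec:nonvan} now proves (1).

Under the assumptions of (2), we have $N=G$ and $\Pic X\cong\bZ$. A character of
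$G$ defines a line bundle of degree zero, and is therefore trivial. The
isogenous connected group $\widetilde N$ has no non-trivial characters either. By
Theorem~\ref{thm:fin}, the module $M:=H^0(P,\sA)^*$ is finite-dimensional.
Equation~\eqref{eq:frob} and Lemma~\ref{lem:cov} give integers $e_i$ such that
\[
  h^0(k\Lambda+p^*\sA)=\dim\Hom_{\widetilde N}(M,R_{rk})
  \leq\sum\nolimits_i\dim R^{\widetilde N}_{rk+e_i}
  \leq\sum\nolimits_i h^0\bigl((rk+e_i)\Lambda\bigr).
\]
For the last inequality, observe that if $0\neq f\in R_j^{\widetilde N}$, then
multiplication by $f^{r-1}$ embeds $R_j^{\widetilde N}$ into
$R_{rj}^{\widetilde N}=H^0(\bP(\sE),j\Lambda)$. The right-hand side is
$O(k^{\kappa(\Lambda)})$, and vanishes for large $k$ if
$\kappa(\Lambda)=-\infty$. Hence $\kappa_\sigma(\Lambda)\leq\kappa(\Lambda)$. The
opposite inequality holds for any divisor. \qed

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

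\subsection*{Step 1: A solvable group}

Choose points $p_i=[a_{0i}:a_{1i}:a_{2i}]\in\bP^2$, for $1\leq i\leq16$, whose
coordinates are algebraically independent over $\bQ$. Nagata proved that a plane
curve of degree $d$ with multiplicity at least $m$ at all these points satisfies
$d>4m$, \cite[\S3]{Nag59}. It follows that every non-zero form $\varphi$ of
degree $d>0$ satisfies
\begin{equation}\label{eq:nagata}
  \sum\nolimits_i\mult_{p_i}\varphi<4d.
\end{equation}
Indeed, the sixteen cyclic permutations of the points are induced by
automorphisms of $\bC$. Apply Nagata's theorem to the product of the
corresponding conjugates of $\varphi$.

Let $V$ be the vector space with basis $x_1,\dots,x_{16},y_1,\dots,y_{16},z$.
Nagata's $13$-dimensional group
\[
  U:=\Bigl\{u\in\bC^{16}\ \Big|\ \sum\nolimits_ia_{ji}u_i=0\text{ for }j=0,1,2\Bigr\}
\]
acts on $V$ by $y_i\mapsto y_i+u_ix_i$, fixing the $x_i$ and $z$. Let $\bG_m$ act
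with weight $1$ on the $x_i$, weight $-11$ on the $y_i$ and weight $160$ on $z$.
It normalises $U$ and acts on it with weight $12$. Since
$16-11\cdot16+160=0$, we obtain a subgroup
\[
  \Gamma:=U\rtimes\bG_m\subset\SL(V).
\]

\begin{claim}\label{claim:inv}
  The only $\Gamma$-invariants in $\Sym V$ are the constants. For every
  $k\geq0$, there is a non-zero $U$-invariant of weight $4$ in $\Sym^{48k+16}V$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:inv}]
  We recall the description of the $U$-invariants from \cite{Nag59, Muk01}. After
  inverting the $x_i$, the ring of invariants is generated by the $x_i^{\pm1}$, by
  $z$, and by the three elements $w_j:=\sum_ia_{ji}\,y_i/x_i$. Grade by the total
  degree in the $y_i$, by the degree in each pair $(x_i,y_i)$, and by the degree
  in $z$. The homogeneous invariants are then of the form
  \[
    \varphi(w_0,w_1,w_2)\cdot z^e\cdot\prod\nolimits_ix_i^{n_i},
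  \]
  where $\varphi$ is a form of some degree $d$ and $e\geq0$. The pole order of
  $\varphi(w)$ along $x_i=0$ equals $d-\mult_{p_i}\varphi$. The invariant thus
  lies in $\Sym V$ if and only if $n_i\geq d-\mult_{p_i}\varphi$ for all $i$. Its
  degree is $e+\sum n_i$, and its weight is
  \[
    -12d+160e+\sum n_i\ \geq\ 4d-\sum\mult_{p_i}\varphi.
  \]
  If $d>0$, the weight is positive by \eqref{eq:nagata}. If $d=0$, it is positive
  unless the invariant is constant. This proves the first assertion.

  The forms of degree $4k+1$ with multiplicity at least $k$ at every $p_i$ form a
  space of dimension at least $\binom{4k+3}{2}-16\binom{k+1}{2}=2k+3$. Taking such
  a form, with $n_i=3k+1$ and $e=0$, proves the second assertion.
\end{proof}

\subsection*{Step 2: Construction of the sheaf}

Since $\rho(X)\geq2$, there is a line bundle $\sL$ of degree zero that is not
numerically trivial. Replacing $H$ by a multiple, choose sections
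$a,b\in H^0(X,\sO_X(H))$ without common divisorial zeros. Let $X^\circ$ be the big
open set $\{a\neq0\}\cup\{b\neq0\}$.

\begin{claim}\label{claim:H1}
  The space $H^1(X^\circ,\sL^{12})$ is infinite-dimensional.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:H1}]
  A section $s$ of $\sL^{12}(2mH)$ defines a \v Cech cocycle $s/(ab)^m$. Since $a$
  and $b$ are coprime, this is a coboundary only if $s=s'a^m+s''b^m$, for sections
  $s',s''$ of $\sL^{12}(mH)$. The dimension in question is therefore at least
  $h^0(\sL^{12}(2mH))-2h^0(\sL^{12}(mH))$. This tends to infinity with $m$,
  because $n\geq2$.
\end{proof}

Choose a class $c=(c_1,\dots,c_{16})\in H^1(X^\circ,\sL^{12})\otimes U$ for which
the induced map $U^*\to H^1(X^\circ,\sL^{12})$ is injective. The pair $(\sL,c)$
defines a principal $\Gamma$-bundle over $X^\circ$. Let $\sE$ be the reflexive
sheaf on $X$ associated with $V$. Explicitly,
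\[
  \sE|_{X^\circ}=\sG_1\oplus\dots\oplus\sG_{16}\oplus\sL^{160},
\]
where $0\to\sL\to\sG_i\to\sL^{-11}\to0$ is the extension with class $c_i$. Over
$X^\circ$, the sheaf associated with any $\Gamma$-module is an iterated extension
of powers of $\sL$. All these sheaves are thus semistable of slope zero. The sheaf
$\sE$ has rank $33$ and trivial determinant.

By Claim~\ref{claim:inv}, there is a non-zero morphism
$\sL^4\to\Sym^{[48k+16]}\sE$ for every $k$. Lemma~\ref{lem:psef} shows that $\sE$
is pseudo-effective.

\subsection*{Step 3: End of proof}

Passing from $\Gamma$-modules to associated sheaves is an exact tensor functor to
$\langle\sE\rangle$. It identifies the holonomy group $G$ of $\sE$ with a
subgroup of $\Gamma$. As $\sL$ is not numerically flat, the connected group $N$
has non-trivial image in $\bG_m$. Hence $N$ and $G$ surject onto $\bG_m$.

The intersection $G\cap U$ is a linear subspace of $U$. Suppose that a non-zero
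linear form $\xi\in U^*$ vanishes on it. Consider the two-dimensional
$\Gamma$-module with weights $1$ and $-11$ on which $u\in U$ acts by the
elementary matrix with entry $\xi(u)$. The group $G$ acts on this module through
$\bG_m$, so the module splits over $G$. The associated extension of $\sL^{-11}$
by $\sL$ then splits over $X^\circ$. But its class is $\xi(c)\neq0$. This
contradiction shows that $G=\Gamma$.

The normal subgroup $N$ surjects onto $\bG_m$, which acts on $U$ with non-zero
weight. Taking commutators gives $U\subseteq N$, so $N=\Gamma$. A non-zero
numerically flat subsheaf of $\Sym^{[k]}\sE$ would therefore give a non-zero
$\Gamma$-invariant in $\Sym^kV$. For $k>0$, Claim~\ref{claim:inv} excludes this.
\qed

\end{document}
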